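\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sD{{\mathfrak D}}
\def\fa{{\mathfrak a}} \def\fb{{\mathfrak b}} \def\fv{{\mathfrak v}}
\def\cG{{\mathcal G}} \def\cB{{\mathcal B}} \def\cD{{\mathcal D}} \def\cR{{\mathcal R}}
\def\dR{{\mathbb R}} \def\dC{{\mathbb C}}
\def\ran{{\rm ran\,}} \def\dom{{\rm dom\,}}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\eps{\varepsilon} \def\half{{\frac12}} \def\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stability of the Kato square root property]{On the stability of the Kato square root property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate of relative form boundedness under which the equality $\dom B^{\half}=\dom B^{*\half}$ survives a perturbation of a maximal sectorial operator $B$. We deduce a description of all convex sets that force this equality when they contain the numerical range. An unbounded set does so if and only if it has a single asymptotic direction and its width at distance $x$ is $O(x/\log\log x)$. The same threshold holds for relatively bounded perturbations of the $H^\infty$-calculus in Hilbert space.
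\end{abstract}
\maketitle

\section{Introduction}

A maximal accretive ($m$-accretive) operator $B$ in a complex Hilbert space $\sH$ has a unique $m$-accretive square root $B^\half$. We say that $B$ has the \textit{Kato property} if
\[
\dom B^\half=\dom B^{*\half}.
\]
Kato \cite{K61} asked whether all $m$-accretive operators, or at least all $m$-sectorial ones, have it. Both hypotheses restrict only the numerical range $W(B)$, and the classical answers can be sorted by its shape:
\begin{itemize}
\item the property can fail when $W(B)$ lies on the imaginary axis, as Lions \cite{L} showed for the operator
\begin{equation}\label{lions}
\frac{d}{dx}\quad\mbox{in } L^2(\dR_+),\quad\mbox{with domain } \{f\in H^1(\dR_+):f(0)=0\};
\end{equation}
\item it can fail when $W(B)$ lies in an arbitrarily narrow sector (McIntosh \cite{M72}; see \cite{Arl} for further examples);
\item it holds when $W(B)$ lies inside a parabola around the positive axis (McIntosh \cite{M82}).
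\end{itemize}
These results leave the range between parabolas and sectors open.

\smallskip
{\bf Problem 1.} \textit{For which closed convex sets $\Omega$ does the inclusion $W(B)\subseteq\Omega$ imply the Kato property?}
\smallskip

Behind this lies a perturbation problem. Let $B_0$ be an $m$-sectorial operator with the Kato property. Let $\fb_0$ be its closed form and $\fa=\RE\fb_0$, normalized so that $\fa[u]\ge\|u\|^2$. Consider sesquilinear forms $\fv$ on $\dom\fa$ such that
\begin{equation}\label{bound}
|\fv[u]|\le\eps(\lambda)\left(\fa[u]+\lambda\|u\|^2\right),\qquad u\in\dom\fa,\ \lambda\ge1.
\end{equation}
Here $\eps:[1,\infty)\to(0,\infty)$ is a \textit{rate function}: it is nonincreasing, it tends to zero, and $\lambda\eps(\lambda)$ is nondecreasing. If $\fv\ne0$ has relative form bound zero, then the best constants in \eqref{bound} form a rate function.

\smallskip
{\bf Problem 2.} \textit{For which $\eps$ does every perturbation satisfying \eqref{bound} preserve the Kato property?}
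\smallskip

Perturbations of lower order, that is, with $\eps(\lambda)=c\lambda^{-s}$, are classical \cite{M82,Mi}. The closest earlier work known to us is that of Gesztesy, Hofmann and Nichols \cite{GHN}. They prove stability of square root domains when a sandwiched resolvent, whose norm plays the part of $\eps(\lambda)$, is integrable against $d\lambda/\lambda$. On the logarithmic scale such a condition requires $\eps(\lambda)=O((\log\lambda)^{-s})$ with $s>1$. Their setting also admits operators $B_0$ without the Kato property, which we do not treat.

There is a similar gap for the bounded $H^\infty$-calculus. It is stable under perturbations of lower order \cite{AHS}, but not under all small relatively bounded ones \cite{MY}. Kalton \cite{Kal} and Chill and Kr\'ol \cite{CK} give conditions of a different kind, on the singular values of a compact perturbation. The positive results for elliptic operators, from \cite{AHLMT} to \cite{BEH,BR}, use the differential structure of the form and do not address these two problems.

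Our starting point is the following representation, due to Arlinski\u{\i}.

\begin{theorem}\label{arl}\cite[Section 4]{Arl}
Let $B$ be $m$-accretive with bounded inverse and let $Q=\RE(B^{-\half})$. Then $\ker Q=\{0\}$, and there is a contraction $Z$ with $\ker(I\pm Z)=\{0\}$ such that
\[
QZ=-Z^*Q,\qquad B^{-\half}=Q(I+Z),\qquad B^{-1}=Q(I+Z)(I-Z^*)Q.
\]
The operator $B$ has the Kato property if and only if both $I+Z$ and $I-Z$ are onto.
\end{theorem}

We take two things from \cite{Arl}. First, we read the product $(I+Z)(I-Z^*)$ as a triangular factorization of the form, which reduces Problem 2 to the case of a selfadjoint $B_0$. Second, we build counterexamples by choosing $Z$ before $B$. The imaginary part $-i(Z-Z^*)$ of the product depends linearly on $Z$, and this gives quantitative control of the numerical range. In this way we obtain
\begin{enumerate}
\item[({\bf a})] a factorization criterion for the Kato property (Theorem \ref{criterion});
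\item[({\bf b})] a solution of Problem 2 for each individual unbounded $B_0$ (Theorems \ref{stable} and \ref{unstable}). Let $A$ be the selfadjoint operator associated with $\fa$. Let $\lambda_1<\lambda_2<\dots$ be the powers of two for which the spectral projection of $A$ on $[\lambda_n,2\lambda_n)$ is nonzero. The necessary and sufficient condition is
\begin{equation}\label{cond}
\sup_n\,\eps(\lambda_n)\log n<\infty.
\end{equation}
In particular,
\begin{equation}\label{loglog}
\eps(\lambda)=O\left(1/\log\log\lambda\right),\qquad\lambda\to\infty,
\end{equation}
is sufficient for every $B_0$, and is necessary for $B_0=I-\Delta$ in $L^2(\dR^d)$;
\item[({\bf c})] a solution of Problem 1: an unbounded $\Omega$ forces the Kato property exactly when it has one asymptotic direction and width $O(x/\log\log x)$ at distance $x$ (Theorem \ref{numrange});
\item[({\bf d})] the fact that \eqref{loglog} is also the exact condition for stability of the bounded $H^\infty$-calculus in Hilbert space (Theorems \ref{calculus} and \ref{calcsharp}).
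\end{enumerate}

Several other ingredients are classical. Factorization along a chain of projections is developed in \cite{GK}, and the link between operator ranges and triangular operators goes back to \cite{F}. Lemma \ref{halving} is a multiplicative version of the halving argument for the triangular projection \cite{KP}. The unboundedness of that projection already underlies the examples in \cite{M72,MY}. An iterated logarithm arising from a count of dyadic spectral bands appears in the estimates for the operator absolute value in \cite{AP}.

{\bf Notations.} We write $\dom T$, $\ran T$, $\ker T$ and $\rho(T)$ for the domain, range, kernel and resolvent set of $T$, and $\fb[u]=\fb[u,u]$ for forms. A bounded operator is called \textit{invertible} if it has a bounded, everywhere defined inverse, and $Y^{*-1}=(Y^*)^{-1}$. The letter $c$ denotes positive constants that may change from line to line, $\asymp$ denotes equivalence of norms, and $[\cdot,\cdot]_\half$ is the complex interpolation space.

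\section{Sectorial forms with a fixed domain}

We use the theory of closed forms from \cite[Chapter VI]{K} and two further known results.

\begin{theorem}\label{LK}\cite{KH,K62,L}
(1) Let $B_1,B_2$ be $m$-accretive and let $J$ be a bounded invertible operator with $J\,\dom B_1=\dom B_2$. Then $J\,\dom B_1^\half=\dom B_2^\half$.

(2) An $m$-sectorial operator $B$ has the Kato property if and only if $\dom B^\half$ is the domain of its closed form.
\end{theorem}

By (1), if $B$ and $\omega B+z$ are both $m$-accretive, where $\omega,z\in\dC$ and $\omega\ne0$, then they have or lack the Kato property together. We therefore say that a closed form $\fb$, sectorial after a shift, has the Kato property if the operator associated with $\fb+\mu$ has it for large $\mu>0$.

\begin{lemma}\label{krein}\cite{Kr,Lax}
Let $\sD$ be a Hilbert space continuously and densely embedded in $\sH$. Let $\Theta,\Theta'$ be bounded operators in $\sD$ with $(\Theta x,y)=(x,\Theta'y)$ for all $x,y\in\sD$, where the inner product is that of $\sH$. Then $\Theta$ and $\Theta'$ are bounded in the norm of $\sH$.
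\end{lemma}

From now on $A\ge I$ is an unbounded selfadjoint operator, and
\[
\Lambda=A^\half,\qquad \sD=\dom\Lambda,\qquad \fa[u]=\|\Lambda u\|^2.
\]
The norm of $\sD$ is $\|\Lambda u\|$. If $X$ is bounded and $\RE X\ge cI$, then $\fb_X[u,v]=(X\Lambda u,\Lambda v)$ is a closed sectorial form on $\sD$. The associated operator is $B_X=\Lambda X\Lambda$, and
\begin{equation}\label{BX}
\dom B_X=\{u\in\sD:X\Lambda u\in\sD\},\qquad B_X^{-1}=\Lambda^{-1}X^{-1}\Lambda^{-1}.
\end{equation}
In the setting of Problem 2 we have $\fb_0=\fb_{X_0}$ with $\RE X_0=I$.

For $\lambda\ge1$ put
\[
\|x\|_\lambda^2=\|x\|^2+\lambda\|\Lambda^{-1}x\|^2,\qquad x\in\sH.
\]
If $\fv[u,v]=(V\Lambda u,\Lambda v)$, then \eqref{bound} reads $|(Vx,x)|\le\eps(\lambda)\|x\|_\lambda^2$. By polarization it implies
\begin{equation}\label{polar}
|(Vx,y)|\le2\eps(\lambda)\|x\|_\lambda\|y\|_\lambda,\qquad x,y\in\sH.
\end{equation}

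\begin{definition}
Let $\cG$ be the group of bounded invertible operators $Y$ in $\sH$ with $Y\sD=\sD$. An operator $X$ is \textit{factorable} if $X=Y_1Y_2^*$ for some $Y_1,Y_2\in\cG$.
\end{definition}

For $Y_1,Y_2\in\cG$, the operators $X$ and $Y_1XY_2^*$ are factorable or not simultaneously.

Let $Y\in\cG$. By the closed graph theorem, $\wh Y=(\Lambda Y\Lambda^{-1})^*$ is bounded and invertible. Taking adjoints in $Y\Lambda^{-1}=\Lambda^{-1}(\Lambda Y\Lambda^{-1})$ gives
\begin{equation}\label{hat}
\Lambda^{-1}Y^*=\wh Y\Lambda^{-1}.
\end{equation}
Hence $\wh Y\in\cG$, and there is a constant $c$, independent of $\lambda$, such that
\begin{equation}\label{adjbound}
\|Y^*x\|_\lambda\le c\|x\|_\lambda,\qquad x\in\sH.
\end{equation}

\section{Triangular operators}

Let $\lambda_n$ be as in ({\bf b}), let $E_n$ be the spectral projection of $A$ on $[\lambda_n,2\lambda_n)$, and let $F_n=\sum_{j\ge n}E_j$. Then $F_1=I$ and $\lambda_{n+1}\ge2\lambda_n$. We call the subspaces $E_n\sH$ \textit{bands}. A bounded operator $Y$ is \textit{triangular} if $E_jYE_l=0$ for $j>l$.

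\begin{lemma}\label{triang}
Let $Y_{jl}:E_l\sH\to E_j\sH$, $j\le l$, be uniformly bounded operators. Then $E_jYx=\sum_{l\ge j}Y_{jl}E_lx$ defines a bounded operator $Y$ in $\sD$. In particular, an invertible triangular operator with triangular inverse belongs to $\cG$.
\end{lemma}

\begin{proof}
We have $\|\Lambda x\|^2\asymp\sum_j\lambda_j\|E_jx\|^2$ and
\[
\lambda_j^\half\|E_jYx\|\le c\sum_{l\ge j}2^{-(l-j)/2}\lambda_l^\half\|E_lx\|.
\]
Convolution with a summable sequence is bounded in $\ell^2$.
\end{proof}

Let $S=(S_{jl})$ act in $\sH_1\oplus\sH_2$, with $S_{22}$ invertible. With the Schur complement $S'=S_{11}-S_{12}S_{22}^{-1}S_{21}$ we have
\begin{equation}\label{schur}
S=\begin{pmatrix}I&S_{12}S_{22}^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}S'&0\\0&S_{22}\end{pmatrix}
\begin{pmatrix}I&0\\S_{22}^{-1}S_{21}&I\end{pmatrix}.
\end{equation}

\begin{lemma}\label{complement}
If $\|S-I\|\le\delta<1$, then $\|S_{22}-I\|\le\delta$ and $\|S'-I\|\le\delta$.
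\end{lemma}

\begin{proof}
The first bound is clear. Given $x\in\sH_1$, put $y=-S_{22}^{-1}S_{21}x$. Then $(S-I)(x\oplus y)=(S'-I)x\oplus(-y)$, so that
\[
\|(S'-I)x\|^2+\|y\|^2\le\delta^2\|x\|^2+\delta^2\|y\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{halving}
Let $S$ act in the sum of $2^m$ consecutive bands, and let $\|S-I\|\le\delta\le\half$. Then $S=Y_1Y_2^*$, where $Y_1^{\pm1}$ and $Y_2^{\pm1}$ are triangular and have norms at most $2(1+2\delta)^m$.
\end{lemma}

\begin{proof}
For $m=0$ take $Y_1=S$ and $Y_2=I$. For $m\ge1$ apply \eqref{schur}, with $\sH_1$ the sum of the first $2^{m-1}$ bands. The left factor is triangular, and so is the adjoint of the right factor. Since $\|S_{12}\|,\|S_{21}\|\le\delta$ and $\|S_{22}^{-1}\|\le2$, these two factors and their inverses have norms at most $1+2\delta$. By Lemma \ref{complement}, the induction hypothesis applies to $S'$ and $S_{22}$ with the same $\delta$.
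\end{proof}

The next theorem is the source of all the positive results in Section \ref{main}.

\begin{theorem}\label{factor}
Let $S$ be a bounded invertible operator in $\sH$. Suppose that for some $c_0$
\[
\|F_n(S-I)F_n\|\le\frac{c_0}{\log n},\qquad n\ge2.
\]
Then $S$ is factorable.
\end{theorem}

\begin{proof}
For $m\ge1$ put
\[
R_m=F_{2^m},\qquad P_m=R_m-R_{m+1},\qquad \delta_m=\frac{c_0}{m\log2}.
\]
Let $S_m$ be the compression of $S$ to $R_m\sH$, so that $\|S_m-I\|\le\delta_m$. Fix $p$ with $\sum_{m\ge p}\delta_m^2\le10^{-2}$.

Apply \eqref{schur} with $\sH_2=R_p\sH$. The left factor and the adjoint of the right factor lie in $\cG$ by Lemma \ref{triang}. The Schur complement $S'$ is invertible because $S$ is, and $S'\oplus I\in\cG$ because $\Lambda$ is bounded on $\sH_1$. So it suffices to factor $S_p$. We may therefore work in $R_p\sH$ and assume that $S=S_p$, with $\|S-I\|\le1/10$.

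Define
\[
K=\sum_{m\ge p}S_{m+1}^{-1}R_{m+1}SP_m.
\]
Since $R_{m+1}SP_m=R_{m+1}(S-I)P_m$, we have
\[
\|Kx\|\le2\sum_{m\ge p}\delta_m\|P_mx\|\le\|x\|/5.
\]
The operator $K^*$ is triangular. By the Neumann series so is $(I-K^*)^{-1}$, and hence $I-K^*\in\cG$.

Put $U=S(I-K)$. The definition of $K$ gives $R_{m+1}UP_m=0$. The diagonal block $D_m=P_mUP_m$ is the Schur complement of $S_{m+1}$ in $S_m$, so $\|D_m-I\|\le\delta_m$ by Lemma \ref{complement}. Let $D=\bigoplus_{m\ge p}D_m$ and $U'=UD^{-1}$. Then $R_{m+1}U'P_m=0$ and $P_mU'P_m=P_m$, so $U'$ is triangular. Moreover $\|U-I\|\le0.32$ and $\|D-I\|\le0.1$, whence $\|U'-I\|<1$. Thus $U'\in\cG$, and
\[
S=U'D(I-K)^{-1}.
\]

It remains to factor $D$. The block $D_m$ acts in the sum of $2^m$ bands. By Lemma \ref{halving} it has a triangular factorization in which the factors and their inverses have norms at most
\[
2(1+2\delta_m)^m\le2\exp(2c_0/\log2).
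\]
This bound does not depend on $m$. The orthogonal sums of the factors therefore belong to $\cG$ by Lemma \ref{triang}.
\end{proof}

\section{A factorization criterion and stability theorems}\label{main}

\begin{theorem}\label{criterion}
Let $X$ be bounded and $\RE X\ge cI$. Then $B_X$ has the Kato property if and only if $X$ is factorable.
\end{theorem}

\begin{proof}
Let $X=Y_1Y_2^*$ with $Y_1,Y_2\in\cG$. By \eqref{hat}, $X\Lambda u=Y_1\Lambda\wh Y_2u$ for $u\in\sD$. Hence \eqref{BX} shows that $\wh Y_2\,\dom B_X=\dom A$. By Theorem \ref{LK}(1), $\wh Y_2\,\dom B_X^\half=\sD$. Since $\wh Y_2\in\cG$, we get $\dom B_X^\half=\sD$, and Theorem \ref{LK}(2) applies.

Conversely, let $B_X$ have the Kato property, and take $Q,Z$ from Theorem \ref{arl}. The operators $I\pm Z$ are invertible, so
\[
\ran Q=\ran B_X^{-\half}=\sD.
\]
The identities $(I\pm Z^*)Q=Q(I\mp Z)$ now show that $I\pm Z^*\in\cG$. The operator $J=\Lambda Q$ is bounded and invertible, and $J^*u=Q\Lambda u$ for $u\in\sD$. Thus $J^*\in\cG$ as well, and $Q=\Lambda^{-1}J=J^*\Lambda^{-1}$. Comparing Theorem \ref{arl} with \eqref{BX}, we find
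\[
X^{-1}=J(I+Z)(I-Z^*)J^*.
\]
So $X=Y_1Y_2^*$ with $Y_1=((I-Z^*)J^*)^{-1}$ and $Y_2=((I+Z^*)J^*)^{-1}$.
\end{proof}

\begin{theorem}\label{stable}
Let $B_0$ be an unbounded $m$-sectorial operator with the Kato property, whose form $\fb_0$ has real part $\fa$. Let $\fv$ satisfy \eqref{bound} with a rate function obeying \eqref{cond}. Then $\fb_0+\fv$ has the Kato property. In particular, this is so whenever \eqref{loglog} holds.
\end{theorem}

\begin{proof}
Write $\fb_0=\fb_{X_0}$ and $\fv[u,v]=(V\Lambda u,\Lambda v)$. For large $\mu$ the operator $X=X_0+V+\mu A^{-1}$ satisfies $\RE X\ge\half I$, and $\fb_X=\fb_0+\fv+\mu$. We have
\[
|(A^{-1}x,y)|\le\lambda^{-1}\|x\|_\lambda\|y\|_\lambda,\qquad \lambda^{-1}\le\eps(\lambda)/\eps(1).
\]
Together with \eqref{polar}, this gives
\[
|((X-X_0)x,y)|\le c\,\eps(\lambda)\|x\|_\lambda\|y\|_\lambda.
\]

By Theorem \ref{criterion}, $X_0=Y_1Y_2^*$ with $Y_1,Y_2\in\cG$. The operator $S=Y_1^{-1}XY_2^{*-1}$ is invertible, and by \eqref{adjbound}
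\[
|((S-I)x,y)|=|((X-X_0)Y_2^{*-1}x,Y_1^{*-1}y)|\le c\,\eps(\lambda)\|x\|_\lambda\|y\|_\lambda.
\]
For $x\in F_n\sH$ we have $\|x\|_{\lambda_n}^2\le2\|x\|^2$. Therefore
\[
\|F_n(S-I)F_n\|\le c\,\eps(\lambda_n)\le c/\log n,\qquad n\ge2.
\]
By Theorem \ref{factor}, $S$ is factorable. Hence so is $X$, and Theorem \ref{criterion} applies.

Finally, \eqref{loglog} implies \eqref{cond} because $\lambda_n\ge2^{n-1}$.
\end{proof}

\begin{remark}
In the customary notation for infinitesimal form bounds, it suffices that for some $c$ and all small $\delta>0$
\[
|\fv[u]|\le\delta\,\fa[u]+\exp\exp(c/\delta)\,\|u\|^2.
\]
To obtain \eqref{loglog}, take $\delta=2c/\log\log\lambda$. Perturbations of lower order correspond to a power of $1/\delta$ in place of the double exponential.
\end{remark}

We turn to the functional calculus; see \cite{Ha} for the definitions. Let $T$ be an operator of type $\theta<\pi$ in $\sH$ with bounded inverse. Let $\cD_T$ be $\dom T$ with the norm $\|Tu\|$, and let $\cR_T$ be the completion of $\sH$ in the norm $\|T^{-1}x\|$. By a theorem of Auscher, McIntosh and Nahmod \cite{AMN}, $T$ has a bounded $H^\infty$-calculus if and only if
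\begin{equation}\label{amn}
[\cD_T,\cR_T]_\half=\sH\quad\mbox{with equivalent norms.}
\end{equation}
In that case $\dom T^\half=[\sH,\cD_T]_\half$.

\begin{theorem}\label{calculus}
Let $T$ be as above and have a bounded $H^\infty$-calculus. Let $V:\dom T\to\sH$ be linear and satisfy
\begin{equation}\label{opbound}
\|Vu\|\le\eps(\lambda)\left(\|Tu\|+\lambda\|u\|\right),\qquad u\in\dom T,\ \lambda\ge1,
\end{equation}
with a rate function obeying \eqref{loglog}. Then $T+V+\mu I$ has a bounded $H^\infty$-calculus for all large $\mu$.
\end{theorem}

\begin{proof}
We may assume that $T$ is unbounded. Since $V$ has relative bound zero, for large $\mu$ the operator $T_1=T+V+\mu I$ is of type less than $\pi$ and has a bounded inverse. Thus $T_1=ST$, where $S=I+(V+\mu I)T^{-1}$ is bounded and invertible.

The space $\cD_T$ is the domain of a positive definite selfadjoint operator $\Lambda_0$ in $\cR_T$. By \eqref{amn}, $\sH=\dom\Lambda_0^\half$. We give $\sH$ the equivalent norm $\|\Lambda_0^\half x\|_{\cR_T}$, and let $\Lambda\ge I$ be a multiple of the part of $\Lambda_0^\half$ in $\sH$. Then $\Lambda$ is selfadjoint, and
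\[
\dom\Lambda=\dom T,\qquad\|T^{-1}x\|\asymp\|\Lambda^{-1}x\|.
\]

Take $A=\Lambda^2$. For $x\in F_n\sH$ we have $\|T^{-1}x\|\le c\lambda_n^{-\half}\|x\|$. So \eqref{opbound} with $\lambda=\lambda_n^\half$ gives
\[
\|(S-I)x\|\le c\left(\eps(\lambda_n^\half)+\lambda_n^{-\half}\right)\|x\|\le\frac{c}{\log n}\|x\|,\qquad n\ge2.
\]
By Theorem \ref{factor}, $S=Y_1Y_2^*$ with $Y_1,Y_2\in\cG$. From \eqref{hat} we obtain
\[
\|T_1^{-1}x\|\asymp\|\Lambda^{-1}Y_2^{*-1}Y_1^{-1}x\|\asymp\|T^{-1}Y_1^{-1}x\|.
\]
Also $Y_1\dom T=\dom T=\dom T_1$. Hence $Y_1$ extends to an isomorphism of the couple $(\cD_T,\cR_T)$ onto $(\cD_{T_1},\cR_{T_1})$. It follows that $[\cD_{T_1},\cR_{T_1}]_\half=Y_1\sH=\sH$.
\end{proof}

\section{Examples}

We now show that the conditions of Section \ref{main} cannot be weakened. All the examples are built from the following matrices.

\subsection{Perturbations that destroy the Kato property}

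\begin{lemma}\label{matrices}
Let $0<\eta\le1$ and $\eta(\log n-1)>\pi$. There are a Hermitian $n\times n$ matrix $G$ and upper triangular matrices $U_1,U_2$ such that
\begin{enumerate}
\item $I+iG=U_1U_2^*$ and $\|G\|\le\eta$;
\item the entries of $U_1^{\pm1}$ and $U_2^{\pm1}$ have modulus at most $\sqrt2$;
\item $\|U_2^{-1}U_1\|\ge\eta(\log n-1)/\pi-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_{jl}=1/(l-j)$ for $j<l$, and $M_{jl}=0$ otherwise. Hilbert's inequality gives $\|M-M^*\|\le\pi$. Testing on a constant vector gives
\[
\|M\|\ge\sum_{d=1}^{n-1}\left(1-\frac dn\right)\frac1d\ge\log n-1.
\]
Put
\[
\kappa=\frac{\pi}{\log n-1},\qquad\delta=\frac\kappa\eta,\qquad Z=(1-\delta)\frac{M}{\|M\|}.
\]
Then $\kappa\le\delta<1$, $\|Z-Z^*\|\le\kappa$ and $I-ZZ^*\ge\delta I$. Write $I-ZZ^*=CC^*$ with $C$ upper triangular, so that $\|C^{-1}\|^2\le1/\delta$. Define
\[
U_1=C^{-1}(I+Z),\qquad U_2=C^{-1}(I-Z).
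\]

Since $(I+Z)(I-Z^*)=CC^*+(Z-Z^*)$, we have $U_1U_2^*=I+iG$ with $G=-iC^{-1}(Z-Z^*)C^{*-1}$. Also $\|G\|\le\kappa/\delta=\eta$. This proves (1).

The matrix $U_2^{-1}U_1=2(I-Z)^{-1}-I$ has ones on its diagonal. Let $e_j$ be the standard basis and $v_j=U_2^{*-1}e_j$. Then $(I+iG)v_j=U_1e_j$, and
\[
\|v_j\|^2=\RE((I+iG)v_j,v_j)=\RE(U_2^{-1}U_1e_j,e_j)=1.
\]
So the rows of $U_2^{-1}$ have norm one, and the columns of $U_1$ have norm at most $\sqrt2$. The same argument applied to $I-iG=U_2U_1^*$ bounds $U_1^{-1}$ and $U_2$. This proves (2).

The symmetric matrix $\RE Z$ has nonnegative entries, so its norm $s$ is an eigenvalue. We have $1-\delta-\kappa/2\le s\le1$. A corresponding unit eigenvector $x$ satisfies
\[
\|(I-Z)x\|\le1-s+\kappa/2\le2\delta.
\]
Hence $\|U_2^{-1}U_1\|\ge1/\delta-1$, which is (3).
\end{proof}

\begin{proposition}\label{nonfactor}
Let $\eps$ be a rate function for which \eqref{cond} fails. There are a compact selfadjoint operator $G$ and a function $\Gamma$ of $A$ such that $G$ commutes with $\Gamma$,
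\begin{equation}\label{gamma}
|G|\le\Gamma\le\tfrac12I,\qquad \Gamma\le\eps(\lambda)(I+2\lambda A^{-1})\quad(\lambda\ge1),
\end{equation}
and $I+iG$ is not factorable.
\end{proposition}

\begin{proof}
Put $n_0=0$. Choose integers $n_\nu\ge2n_{\nu-1}$, $\nu\ge1$, such that the numbers $\eta_\nu=\eps(\lambda_{n_\nu})$ satisfy
\[
\eta_\nu\le\tfrac12,\qquad\eta_\nu\left(\log(n_\nu/2)-1\right)>\pi\nu.
\]
Let $\Pi_\nu$ be the sum of the $E_j$ with $n_{\nu-1}<j\le n_\nu$, and let $\Gamma=\sum_\nu\eta_\nu\Pi_\nu$. The properties of a rate function give $\eta_\nu\le\eps(\lambda)\max\{1,\lambda/\lambda_{n_\nu}\}$, and $A\le2\lambda_{n_\nu}$ on $\Pi_\nu\sH$. This proves the second bound in \eqref{gamma}.

Choose a unit vector $e_j$ in each band $E_j\sH$. Apply Lemma \ref{matrices} with $\eta=\eta_\nu$ on the span of the $e_j$ with $n_{\nu-1}<j\le n_\nu$, which has dimension at least $n_\nu/2$. Extend the three matrices to $\Pi_\nu\sH$ by $0$, $I$ and $I$, respectively. We obtain operators $G_\nu$, $U_{1,\nu}$, $U_{2,\nu}$ with
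\begin{equation}\label{blocks}
I+iG_\nu=U_{1,\nu}U_{2,\nu}^*,\qquad\|G_\nu\|\le\eta_\nu,\qquad\|U_{2,\nu}^{-1}U_{1,\nu}\|\ge\nu-1.
\end{equation}
The operator $G=\bigoplus_\nu G_\nu$ is compact, commutes with $\Gamma$, and satisfies $|G|\le\Gamma$. By Lemma \ref{matrices}(2) and Lemma \ref{triang}, the block diagonal operators $U_k=\bigoplus_\nu U_{k,\nu}$, $k=1,2$, are automorphisms of $\sD$.

Suppose that $I+iG=Y_1Y_2^*$ with $Y_1,Y_2\in\cG$. Then
\[
\Theta=U_1^{-1}Y_1,\qquad\Theta'=Y_2^{-1}U_2
\]
are automorphisms of $\sD$. Take $x,y\in\sD$ and put $z=Y_2^{*-1}x$. Since $Y_1x=(I+iG)z$, formula \eqref{blocks} gives $\Pi_\nu\Theta x=U_{2,\nu}^*\Pi_\nu z$. Summing over $\nu$, we get
\[
(\Theta x,y)=(z,U_2y)=(x,\Theta'y).
\]
The same identity then holds for $\Theta^{-1}$ and $\Theta'^{-1}$. By Lemma \ref{krein}, these two operators are bounded in the norm of $\sH$. Hence so is
\[
U_2^{-1}U_1=\Theta'^{-1}Y_2^{-1}Y_1\Theta^{-1},
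\]
contrary to \eqref{blocks}.
\end{proof}

\begin{theorem}\label{unstable}
Let $B_0$ be as in Theorem \ref{stable}, and let $\eps$ be a rate function for which \eqref{cond} fails. Then there is a form $\fv$, compact on $\sD$ and satisfying \eqref{bound}, such that $\fb_0+\fv$ lacks the Kato property. If $B_0$ is selfadjoint, then $\fv[u]$ can be taken purely imaginary.
\end{theorem}

\begin{proof}
Write $X_0=Y_1Y_2^*$ as in Theorem \ref{criterion}, taking $Y_1=Y_2=I$ if $B_0$ is selfadjoint. Apply Proposition \ref{nonfactor} to the rate function $t\eps$, where $t>0$, and put $V=iY_1GY_2^*$. By \eqref{gamma} and \eqref{adjbound},
\[
|(Vx,x)|\le\|\Gamma^\half Y_2^*x\|\,\|\Gamma^\half Y_1^*x\|\le ct\,\eps(\lambda)\|x\|_\lambda^2,
\]
with $c$ independent of $t$. So for small $t$ the form $\fv[u,v]=(V\Lambda u,\Lambda v)$ satisfies \eqref{bound}, and $\RE(X_0+V)\ge\half I$. The operator $X_0+V=Y_1(I+iG)Y_2^*$ is not factorable, and Theorem \ref{criterion} applies.
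\end{proof}

\begin{remark}
(1) For $B_0=I-\Delta$ in $L^2(\dR^d)$ we have $\lambda_n=2^{n-1}$, so \eqref{cond} is equivalent to \eqref{loglog}. The perturbations constructed above are not differential operators.

(2) For any $A$, condition \eqref{cond} fails for the rate function
\[
\eps(\lambda)=\sup_n\,(\log(n+1))^{-\half}\min\{1,\lambda_n/\lambda\}.
\]
Thus every operator $B_0$ as in Theorem \ref{stable} loses the Kato property under some form-compact perturbation. Earlier counterexamples with compact perturbations are in \cite{Kal,CK}.
\end{remark}

\subsection{Numerical ranges}

Let $\Omega$ be a nonempty closed convex subset of $\{\RE z\ge0\}$. We call $\Omega$ a \textit{Kato set} if every $m$-accretive operator $B$ with $W(B)\subseteq\Omega$ has the Kato property. Bounded sets are Kato sets, since $B$ is then bounded.

A number $\omega$ with $|\omega|=1$ is an \textit{asymptotic direction} of $\Omega$ if $\Omega+t\omega\subseteq\Omega$ for all $t>0$. Every unbounded closed convex set has one. If $\omega$ is the only asymptotic direction, let $w(x)$ be the length of the segment $\{z\in\Omega:\RE(\bar\omega z)=x\}$.

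\begin{theorem}\label{numrange}
An unbounded set $\Omega$ is a Kato set if and only if it has exactly one asymptotic direction and
\[
w(x)=O\left(\frac{x}{\log\log x}\right),\qquad x\to\infty.
\]
\end{theorem}

\begin{proof}
Fix $z_0\in\Omega$ and an asymptotic direction $\omega$. The set $\Omega'=\bar\omega(\Omega-z_0)$ contains $[0,\infty)$. For $x\ge0$ put
\[
\phi_\pm(x)=\sup\{y\ge0:x\pm iy\in\Omega'\}\in[0,\infty].
\]
These functions are concave and nonnegative. Hence they are nondecreasing, and $\phi_\pm(x)/x$ is nonincreasing. If $\omega$ is the only direction, then $\phi_++\phi_-$ is a translate of $w$. We write $\ell(x)=\log\log(x+e^e)$.

\textit{Sufficiency.} The set $\Omega'\cap\{\RE z\le1\}$ has no asymptotic direction, so it is bounded. Hence, for suitable $\mu$ and $c$,
\[
\Omega'+\mu\subseteq\{x+iy:x\ge1,\ |y|\le x\eps(x)\},\qquad\eps(x)=c/\ell(x).
\]
This $\eps$ is a rate function satisfying \eqref{loglog}.

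Let $B$ be $m$-accretive with $W(B)\subseteq\Omega$. As $\Omega$ contains no line, $\dC\setminus\Omega$ is connected. It contains the point $-1\in\rho(B)$, so it lies in $\rho(B)$ by \cite[Theorem V.3.2]{K}. Consequently
\[
B'=\bar\omega(B-z_0I)+\mu I
\]
is $m$-sectorial. Write its closed form as $\fa+\fv$, where $\fa$ is the real part. If $\|u\|=1$ and $x=\fa[u]$, then $x\ge1$ and
\[
|\fv[u]|\le x\eps(x)\le\eps(\lambda)\max\{x,\lambda\},\qquad\lambda\ge1.
\]
This gives \eqref{bound}. If $\fa$ is bounded, then so is $B$. Otherwise Theorem \ref{stable}, with $\fb_0=\fa$, shows that $B'$ has the Kato property. Hence so does $B$.

\textit{Necessity.} Suppose that the stated condition fails. If $\Omega$ contains a line, that line is vertical, and a translate of the operator \eqref{lions} shows that $\Omega$ is not a Kato set.

Assume that $\Omega$ contains no line. If there is a second asymptotic direction, then by convexity one of the functions $\phi_\pm$ is at least $cx$. So in every remaining case one of the functions $\phi_\pm(x)\ell(x)/x$ is unbounded as $x\to\infty$. We assume it is the one with $\phi_+$; in the other case replace $X$ by $X^*$ below. Then
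\[
\eps(x)=\tfrac1{12}\min\left\{\phi_+(x)/x,\ \ell(x)^{-\half}\right\}
\]
is a rate function that violates \eqref{loglog}.

Let $A$ be the diagonal operator in $\ell^2$ with entries $2^n$, $n\ge1$. Then \eqref{cond} fails, and Proposition \ref{nonfactor} provides $G$ and $\Gamma$. Put
\[
X=(I+i\Gamma)(I+iG)=(I-\Gamma G)+i(\Gamma+G).
\]
Since $I+i\Gamma\in\cG$, the operator $X$ is not factorable. Also $\RE X\ge\half I$ and $0\le\IM X\le2\Gamma$.

Take $u\in\sD$ with $\|u\|=1$, and write $\lambda=\fa[u]\ge2$ and $\fb_X[u]=x+iy$. Then $x\ge\lambda/2$, and \eqref{gamma} gives
\[
0\le y\le6\lambda\eps(\lambda)\le\tfrac12\phi_+(\lambda)\le\phi_+(\lambda/2)\le\phi_+(x).
\]
Thus $W(B_X)\subseteq\Omega'$. The spectrum of an $m$-sectorial operator lies in the closure of its numerical range. Hence $B=z_0I+\omega B_X$ is $m$-accretive, and $W(B)\subseteq\Omega$. By Theorem \ref{criterion}, $B_X$ lacks the Kato property, and therefore so does $B$.
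\end{proof}

\begin{remark}
In particular, for $s>0$ and large $x_0$, the region
\[
\{x+iy:x\ge x_0,\ |y|\le x(\log\log x)^{-s}\}
\]
is a Kato set exactly when $s\ge1$. For $s<1$ the counterexample can be taken with compact resolvent.
\end{remark}

\subsection{The functional calculus}

\begin{theorem}\label{calcsharp}
Let $\eps$ be a rate function that violates \eqref{loglog}. There are a positive definite selfadjoint operator $T$ and an operator $V$ satisfying \eqref{opbound} such that $T+V+\mu I$ has no bounded $H^\infty$-calculus for any $\mu\ge0$.
\end{theorem}

\begin{proof}
Let $T=A$ be the diagonal operator with entries $2^n$, $n\ge1$. Apply Proposition \ref{nonfactor} to $\eps/2$, and put $V=iGA$. By \eqref{gamma},
\[
\|Vu\|\le\|\Gamma Au\|\le\eps(\lambda)\left(\|Au\|+\lambda\|u\|\right).
\]

Let $\sD'$ be the completion of $\sH$ in the norm $\|\Lambda^{-1}x\|$, so that $\Lambda$ extends to a unitary map of $\sH$ onto $\sD'$. The operator
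\[
\cB=\Lambda(T+V+\mu I)\Lambda^{-1}
\]
acts in $\sD'$ and has domain $\sD$. Its part in $\sH$ is $B=B_{I+iG}+\mu I$.

Suppose that $T+V+\mu I$ has a bounded $H^\infty$-calculus. Then so does $\cB$, and
\[
\dom\cB^\half=[\sD',\sD]_\half=\sH.
\]
The resolvents of $\cB$ and $B$ agree on $\sH$, and hence so do $\cB^{-\half}$ and $B^{-\half}$. Therefore
\[
\dom B^\half=\cB^{-\half}\sH=\cB^{-1}\sD'=\sD.
\]
By Theorems \ref{LK} and \ref{criterion}, $I+iG$ is factorable, a contradiction.
\end{proof}

The implication from the calculus to the Kato property in the last proof is well known; compare \cite{AMN,CK}.

\end{document}
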